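# Spontaneous coherence of trapped indirect excitons up to the critical temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a dilute two-dimensional gas of dipolar excitons in a parabolic trap becomes spontaneously coherent below the ideal-gas critical temperature $T_c$. For $N$ excitons with coupling $N^{-1/6}\le g\ll(\ln N\,\ln\ln N)^{-2}$, the coherence degree tends to one across the Thomas–Fermi cloud and the condensate fraction tends to $1-(T/T_c)^2$. The upper limit on $g$ is optimal up to the double logarithm: at comparable temperatures there is no condensate for $g\gg(\ln N)^{-2}$.

Confinement allows a two-dimensional ideal Bose gas to condense at a nonzero temperature. In a parabolic trap of mean frequency $\Omega$ this happens at $k_BT_c=\hbar\Omega\sqrt{6N}/\pi$ [1]. For interacting particles, condensation means a macroscopic eigenvalue of the one-particle density matrix [2]. In this paper, we derive condensation and extended coherence of trapped indirect excitons from their many-body Hamiltonian.

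Indirect excitons live long enough to cool, can be confined by electrodes, and repel each other as oriented dipoles. High *et al.* [3] observed that their coherence length in a trap grows on cooling until it reaches the cloud size. Coherence in traps was studied further in experiment [4] and by an approximate equilibrium model [5]. Petrov, Holzmann, and Shlyapnikov [6] predicted from a harmonic theory of phase fluctuations that a trapped planar gas is a true condensate only if its phase-space density exceeds the logarithm of its size.

Rigorous results cover other regimes. In two dimensions, the Thomas–Fermi (TF) density of the ground state is known [7], as is ground-state condensation in the Gross–Pitaevskii limit $g\sim1/N$ [8,9]. In three dimensions, condensation is known up to $T_c$ in a trap in the Gross–Pitaevskii limit [10], and at a small positive temperature in the thermodynamic limit [11]. We know of no earlier proof for the dilute trapped planar gas at $T\sim T_c$. Three ideas used below come from Ref. [11]: expressing coherence as an overlap of configurations with one particle deleted, conditioning on path endpoints, and moving particles between neighboring cells (see also [12]).

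We treat excitons as point bosons of mass $m$ in one spin state, in the grand canonical Gibbs state with chemical potential $\mu>0$. The units of energy and length are $\mu$ and $\hbar/\sqrt{2m\mu}$, and $k_B=1$. With the chemical potential included,
$$H=\sum_i\big[-\Delta_i+V(x_i)-1\big]+\sum_{i<j}v(|x_i-x_j|),$$
$$V(x)=\frac{\alpha x_{(1)}^2+x_{(2)}^2/\alpha}{R^2},\qquad v(r)=\frac{2A}{a}\Big[\frac1r-\frac1{\sqrt{r^2+a^2}}\Big].$$
Here $a$ is the layer separation $d$ in these units. The anisotropy $\alpha$ and the material constant $A=2me^2d/\epsilon\hbar^2$ are arbitrary and fixed. We use only that $0\le v\le Aa/r^3$, that $v\ge A/2a^2$ for $r\le a$, and that $v$ is locally integrable. Put
$$D=\ln\frac1a,\quad \rho_{TF}=\frac D{4\pi}(1-V)_+,\quad N_0=\int\rho_{TF}=\frac{DR^2}8,\quad N_T=\frac{\pi^2T^2R^2}{24},$$
and $\phi=(\rho_{TF}/N_0)^{1/2}$. Let $\gamma$ be the one-particle density matrix. Shift interferometry probes $g_1(x,y)=\gamma(x,y)/\sqrt{\gamma(x,x)\gamma(y,y)}$.

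**Theorem.** *Let $D\to\infty$ with $R\ge D^2$ and with $T/\sqrt D$ between two positive constants, so that $N_T$ and $N_0$ are comparable.*

*(i) If $\ln R=o(\sqrt D/\ln D)$, then $\langle N\rangle=(1+o(1))(N_0+N_T)$ and*
$$\big\|\gamma-N_0|\phi\rangle\langle\phi|\big\|=o(N_0),\qquad \iint\phi(x)^2\phi(y)^2g_1(x,y)\,dx\,dy\to1.$$

*(ii) If $\ln R/\sqrt D\to\infty$, then $\|\gamma\|=o(\langle N\rangle)$.*

Both norms are operator norms. To restate (i) at a given mean number $N$, let $\lambda_{dB}$ be the thermal de Broglie wavelength and $g=1/\ln(\lambda_{dB}/d)$. For $\mu$ of order $k_BT\sqrt g$, one has $gD\to1$ and $R$ of order $\sqrt{gN}$. Also $N_T=N(T/T_c)^2$, and $\langle N\rangle$ increases with $\mu$. Hence, for fixed $T/T_c<1$,
$$\frac{\|\gamma\|}N\to1-\Big(\frac T{T_c}\Big)^2\qquad\text{if}\quad N^{-1/6}\le g\ll\frac1{(\ln N\,\ln\ln N)^2}.\tag{1}$$
The coherent region exceeds $\lambda_{dB}$ by a factor of order $N^{1/2}g^{1/4}$. We also show that the limit in (1) is zero for fixed $T/T_c>1$.

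The proof is given below. We first control the density down to the scale $\lambda_{dB}$. We then show that, after one exciton is removed, the remaining configuration does not reveal where it was. Constants $c,C$ may depend on the fixed data and on auxiliary parameters chosen earlier, but not on $D$ or $R$.

Let $\beta=1/T$ and $\tau=\beta/2$. The Feynman–Kac formula represents the gas by Brownian paths with generator $\Delta$ on $[-\tau,\tau]$. We call these paths *legs*. They are joined end to start into loops. Each leg carries the weight $e^{\int(1-V)}$, and each pair of legs the weight $h(\omega,\omega')=e^{-\int v(|\omega-\omega'|)}\le1$.

By Ginibre's formula [13], the $m$-particle density matrix is the total weight of $m$ added open paths, summed over their numbers of legs and over permutations of their ends. This weight includes the Gibbs average of their interaction with the loops. A path or loop is *short* if its duration is at most 5, and *long* otherwise. Wiener measure will include Lebesgue measure for the starting point, and $(n)_m=n(n-1)\cdots(n-m+1)$.

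**Lemma 1.** *Consider $m\le\sqrt D/\ln D$ pieces of loops, with prescribed durations and starting times modulo $\beta$, separated along the loops by gaps of at least $\tau$. The expected number of such $m$-tuples has density at most $(CD)^m\prod e^{\int(1-V)}$ relative to Wiener measure. For pieces of short loops, $CD$ can be replaced by $CmT\ln T$. Moreover,*
$$0\le\gamma(x,y)\le G(x-y)+CDe^{-c[V(x)+V(y)]},\tag{2}$$
*where $\int G\le CT$ and $0\le G\le CT\ln T$. These bounds persist if a potential of modulus at most one is added.*

*Proof.* Dropping factors $h$ only increases weights. A short open path therefore contributes at most a sum $G$ of $O(T)$ heat kernels, which has the stated bounds.

For a unit lattice square $q$, let $n_q$ be the occupation number of the orbital $1_q$. Take $l=\lceil K_0\sqrt D\rceil$ and define $B_*$ by $B_*^l=\sup_q\langle(n_q+l)^l\rangle$. It is finite, because the core of $v$ makes the trapped gas superstable. By the Schwarz and Hölder inequalities, the integral of the $m$-particle density matrix over any product of unit squares is at most $B_*^m$ for $m\le l$.

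Cut a portion of duration between 1 and 2 from both ends of $m$ long paths, and drop the interactions of these portions. Each heat kernel so obtained is bounded by a combination of the $1_q$ with coefficients of bounded sum. Thus $m$ long paths with given ends have total weight at most $(CB_*)^m$.

Next let $s_m$ be the mean of $\prod h$ over the first $\lceil T\rceil$ legs of $m$ free paths, maximized over starting points in $q$. We claim that for any $\eta>0$ a large $K_0$ gives $s_m\le\eta^l$ when $l/2\le m\le l$.

Except with probability $2^me^{-cL^2m}$, half of the paths stay in a square of large side $L$. They supply at least $n=lT/4$ legs. Given their endpoints, the legs are independent bridges. Divide $[-\tau,0]$ into windows of length $L^2/n$, and the square into at most $n/2$ tiles of side $O(L/\sqrt n)$. At the start of each window there are $n/4$ disjoint pairs of legs that share a tile and end in the square.

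For large $K_0$, the drift in a window is less than a tile. By the logarithmic hitting law in the plane, each pair comes within $a/2$ with probability at least $c/D$. It then loses a fixed fraction of its weight on average. Multiplying over pairs and windows gives $\exp(-c\beta n^2/L^2D)\le\exp(-cK_0l/L^2)$. Choosing $L$ and then $K_0$ proves the claim.

Apply Ginibre's formula to $\langle(n_q)_l\rangle$, keeping the mutual interaction of the first $\lceil T\rceil$ legs of the long paths:
$$\langle(n_q)_l\rangle\le\sum_m\binom lm(ClT)^{l-m}(CB_*)^ms_m .$$
Since $(n+l)^l\le(3l)^l+3^l(n)_l$, either $B_*\le lT$ or
$$B_*^l\le(3l)^l+(CB_*)^l\big[\eta^l+(lT/B_*)^{l/2}\big],$$
with $C$ independent of $K_0$. For small $\eta$ this forces $B_*\le ClT\le CD$.

Deleting the $m$ pieces from their loops leaves $m$ open paths. Their total weight is at most $(CmT\ln T+CB_*)^m$, and only the first term occurs for short loops. This proves the density bounds. For (2), cut an additional unit portion from each end of a long path and use $\mathbb E_xe^{-\int_0^1V}\le Ce^{-V(x)/2}$. ∎

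Until the proof of (ii), fix an integer $k$ with
$$\ln R\ll k\ll\sqrt D/\ln D .$$
A probability $O(e^{-ck})$ is called *negligible*. It remains so after multiplication by any power of $R$ or $D$. Lemma 1 gives $\langle N^2\rangle\le R^C$, so negligible events do not affect mean particle numbers.

The *skeleton* $z$ of a leg is its linear interpolation between the three vertices at times $-\tau,0,\tau$. It is *admissible* if both segments have length at most $\varrho=(\ln D)^{-1/2}$ and $V(z(0))\le D$. With $b=a^{1/4}$, a leg is *regular* if, at all times,
$$|\omega(t)-\omega(t')|\le D|t-t'|^{2/5},\qquad\int_{b^2}^b|\omega(t+u)-\omega(t)|^2\frac{du}{u^2}\le300D.\tag{3}$$

A Brownian path pinned to an admissible skeleton is regular with probability at least $1-e^{-D}$. The first condition follows from Gaussian tails of the Hölder norm. For free motion, the integral in (3) is a Gaussian quadratic form of mean $D$, with eigenvalues at most 8 by Hardy's inequality. It exceeds $100D$ with probability at most $e^{-3D}$. A union bound on a time grid of mesh $b^5$ and the first condition then cover all $t$. Pinning adds a piecewise linear function too small to affect either bound.

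The *load* of a family $Z$ of skeletons is
$$L(Z)=\sum_{j=0}^{3k}\ \max_{t,q}\ \#\{z\in Z:z(t)\in q\},$$
where $q$ in the $j$th term runs over squares of side $2^{-j}\sqrt\beta$. It is monotone and subadditive. A family is *$\Lambda$-good* if its skeletons are admissible, their equal-time vertices are at least $e^{-k}$ apart, and $L(Z)\le\Lambda\sqrt D$. Such a family has at most $R^4$ members. We say *good* when the constant $\Lambda$ does not matter.

Suppose that the counts $n$ in a random admissible family obey $\mathbb E(n)_m\le(\rho|q|)^m$ for $m\le k$, with $\rho\le CD$. Then, outside a negligible event,
$$L(Z)\le C(\rho\beta+k\ln D).\tag{4}$$
Indeed, it suffices to test $R^C8^j$ pairs $(t,q)$ at scale $j$. For $2^j\le D$, the $k$th moment bounds the count by $C(\rho|q|+k)$ with failure probability $e^{-k}$. For $2^j>D$, the count reaches $m=4+\lceil k/j\rceil$ with probability at most $2^{-jm}$. Summation gives (4).

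We use (4) in two cases. First, Lemma 1 applied to half-legs shows that, outside a negligible event, the skeletons of the gas form a good family and all legs are regular. We therefore condition on all legs being regular and admissible.

Second, consider a free Brownian motion or bridge of at most $D$ legs. Omit its first and last legs, which add $O(k)$ to the load. Successive Gaussian conditioning gives $\mathbb E(n)_m\le m!(C|q|T\ln D)^m$. Thus *a free path has load $o(\sqrt D)$*, outside a negligible event. Its random vertices have density $O(T)$, so they are also separated from each other and from any given good family.

Let $\mathbb E_z$ denote the average over the path pinned to $z$, and put $\kappa(z,z')=\mathbb E_z\mathbb E_{z'}(1-h)$.

**Lemma 2.** *(a) If $Z$ is good and $\omega$ is regular, with vertices at least $e^{-k}$ from the equal-time vertices of $Z$, then*
$$\sum_{z\in Z}\mathbb E_z[1-h(\omega,\cdot)]\le CL(Z)/D+o(\beta).$$
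*(b) Uniformly over skeletons with segments of length at most $\varrho$,*
$$\int\kappa(z+x,z')\,dx=(1+o(1))\,4\pi\beta/D .\tag{5}$$

*Proof.* (a) Distances larger than $b$ contribute at most $Cb$ to $1-h$, and irregular paths contribute at most $e^{-D}$. Both are $o(\beta)$ after summing over $Z$.

Let $X$ be pinned to $z$. Let $s(t)$ be the distance from $t$ to $\{-\tau,0,\tau\}$, and $t_0=e^{-3k}$. By (3), a regular $X$ cannot come within $b$ of $\omega$ while $s\le2t_0$. The time it spends within $b$ of $\omega$ while $s\ge t_0$ has mean at most $Cb^2\ell_z$, where
$$\ell_z=\int_{s\ge t_0}e^{-|\omega(t)-z(t)|^2/8s(t)}\frac{dt}{s(t)}.$$

Stop at the first encounter with $s\ge2t_0$ at which $X$ is within $D$ of its next vertex. The last condition is automatic for regular $X$. The drift over a further time $u\le b$ is at most $uD/t_0\le\sqrt u$. The conditional mean of the time subsequently spent within $b$ of $\omega$ is therefore at least
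$$cb^2\int_{b^2}^be^{-|\omega(t+u)-\omega(t)|^2/u}\frac{du}u\ge cb^2D,$$
by Jensen's inequality and (3). So the encounter probability is at most $C\ell_z/D$. Splitting $s$ into dyadic ranges gives $\sum_z\ell_z\le CL(Z)$.

(b) This is the Wiener sausage argument [14]. The difference of the two paths has generator $2\Delta$. The time it spends in a disc of radius $r=a^{1-\eta}$, integrated over $x$, is $\pi r^2$ per unit time. After an entry, the mean time spent there during the next interval $D^{-5}$ is asymptotically
$$\pi r^2\int_{r^2}^{D^{-5}}\frac{du}{8\pi u}\sim\frac{r^2}4\ln\frac1r .$$
Apply this on each quarter of $[-\tau,\tau]$, traversed away from its vertex. The drift there is at most $D^2$, apart from Gaussian tails. The integrated entry probability is thus at most $(1+o(1))4\pi\beta/\ln(1/r)$. Distances beyond $r$ contribute $O(\beta a^\eta)$ to (5). Letting $\eta\to0$ gives the upper bound.

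For the lower bound take $r=a$, and count only times with $s\ge\eta\beta$. The mean of all such time spent in the disc after the first entry is at most $(1+o(1))a^2D/4$. After an entry, $h\to0$ in probability, by planar recurrence and $v\ge A/2a^2$. Again let $\eta\to0$. ∎

Pairs with $|z(0)-z'(0)|>5\varrho$ contribute negligibly to $\kappa$, by Gaussian tails and the decay of $v$. Put $K(z;Z)=\sum_{z'\in Z}\kappa(z,z')$. It is $O(\beta)$ when $Z\cup\{z\}$ is good.

Let $\nu_z$ be the pinned law, restricted to regular paths and multiplied by $e^{-\int[V(\omega)-V(z(0))]}$. For admissible $z$ its mass is $1+o(\beta)$, because $R\ge D^2$. For other $z$ set $\nu_z=0$. Let $\varnothing$ denote an absent leg, for which $h=1$. For numbers $0\le\theta_z\le1/4$, define
$$\Phi_\theta(Z)=\int\prod_{\text{pairs}}h\ \prod_{z\in Z}d(\nu_z-\theta_z\delta_\varnothing),\qquad\Phi=\Phi_0 .$$
The skeletons of the gas have the free Gaussian weights multiplied by $\Phi(Z)\prod e^{\beta[1-V(z(0))]}$.

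**Lemma 3.** *If $Z\cup\{z\}$ is good, then $\Phi_\theta(Z)>0$ and*
$$\frac{\Phi_\theta(Z\cup z)}{\Phi_\theta(Z)}=1-\theta_z+O(\beta),\qquad\frac{\Phi(Z\cup z)}{\Phi(Z)}=e^{-K(z;Z)+o(\beta)}.\tag{6}$$

*Proof.* We use the Kirkwood–Salsburg induction [15]. Let $\varepsilon=O(\beta)$ bound $\sum_{z'}\int(1-h(\omega,\cdot))\,d\nu_{z'}$, as in Lemma 2(a). For a subfamily $Y$, let $\Phi_\theta(Y;\omega_1,\dots,\omega_n)$ include the interaction of $Y$ with fixed regular paths on other skeletons of the family. We prove
$$|\Phi_\theta(Y;\omega_1,\dots,\omega_n)|\le2^n\Phi_\theta(Y),\qquad\Phi_\theta(Y\cup z)\ge\Phi_\theta(Y)/4,$$
by induction on $|Y|$ and then on $n$.

Expand the interaction with $\omega_1$ in products of $1-h$. A term with $p$ factors fixes $p$ more paths and removes $p$ members of $Y$. By induction, these terms total at most $2^{n-1+p}4^p(\varepsilon^p/p!)\Phi_\theta(Y)$. Their sum over $p$ is at most $2^{n-1}e^{8\varepsilon}\Phi_\theta(Y)$, which gives the first inequality.

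For $n=1$, the terms with $p\ge1$ total $O(\varepsilon)\Phi_\theta(Y)$. Integrating over $\omega_1$ gives the first formula in (6) and closes the induction. For $\theta=0$, the terms with $p\ge2$ are $O(\beta^2)\Phi(Y)$. In those with $p=1$, $\Phi(Y\setminus z';\omega')=(1+O(\beta))\Phi(Y)$. This gives the second formula. ∎

We now determine the density. Let $n=\sum_z\delta_{z(0)}$ be the configuration at time zero.

**Lemma 4.** *For each $\zeta>0$ there is a tiling by squares $B$ of fixed size such that, outside a negligible event, $n(B)\ge|B|\,[\rho_{TF}(x_B)-\zeta D]$ whenever the center $x_B$ has $V(x_B)\le1$.*

*Proof.* Suppose that a good family $Z$ violates the bound in $B$. Add a loop of $j=\lfloor k/\beta\rfloor$ legs that stays within a distance $L$ of its root. This restriction has free probability at least $e^{-Ck/L^2}$. For large $L$ we can also require the loop to be good with load $o(\sqrt D)$.

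Choose the root uniformly among the points of $B$ at distance more than $L+1$ from its boundary. Take $B$ so large that $|B|$ is at most $1+\zeta$ times the area of this set. All but a fraction $o(1)$ of the roots make the loop separated from $Z$. By (5), the mean over the root of $\sum_{z\in\text{loop}}K(z;Z)$ is at most $k[1-V(x_B)-10\zeta]$.

By (6) and Jensen's inequality, the total relative weight of the added loop is at least
$$(4\pi kj)^{-1}\exp[10\zeta k-Ck/L^2-o(k)]\ge e^{\zeta k}$$
for large $L$. The Gibbs average of the total relative weight is the expected number of loops with $j$ legs, which is at most $R^C$. So the violation is negligible. ∎

Fix $M\ge2$ and a small $\sigma>0$. Cut each long loop, starting from a random leg, into *chains* of between $\lfloor\sigma/\beta\rfloor$ and $2\lfloor\sigma/\beta\rfloor$ legs. By Lemma 1, outside a negligible event every chain has diameter at most $\sqrt k$.

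Take a chain with ends in $\{V\le M+1\}$. Condition on its ends and on the family $Z'$ of all other skeletons, and suppose these data come from a good configuration. The weight of the chain relative to the free bridge is at most $e^{3\sigma}$. By (6) and the free-path load bound, it is at least $e^{-C\sigma}$ outside a set of negligible free probability. Hence, outside that set,
$$\text{conditional law of the chain}\ \ge\ (1-C\sigma)\times\text{free bridge law}.\tag{7}$$

Let $w$ be a smooth even probability density on the unit disc, and $w_r(x)=r^{-2}w(x/r)$.

**Lemma 5.** *For fixed $M$ and $\eta>0$, and $r=\eta\sqrt\beta$,*
$$\mathbb E\int_{V\le M}|w_r*n-\rho_{TF}|=o(N_0).$$

*Proof.* We restrict expectations to good configurations. Let $\chi$ be the indicator of $\{V\le M\}$, and let $\sum'$ run over legs with $\chi(z(0))=1$.

By Lemma 1 with $m=1$, only $o(N_0)$ of these legs, on average, lie in short loops or within loop time 2 of a crossing of $V=M$. For all but $o(N_0)$ of them, the legs within loop time 2 have load $o(\sqrt D)$, as for a free path. Those neighbors contribute $o(\beta)$ to $K$ and $o(D)$ to $w_r*w_r*n$. They may therefore be included or omitted freely.

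Consider all runs $S$ of $\lceil T\rceil$ consecutive legs of long loops, with both ends in $\{V\le M\}$. Dividing out the weight of a run turns it into a free path and leaves an open path. Ginibre's formula gives, up to a factor $1+o(1)$,
$$\mathbb E\sum_S\frac{\Phi(Z\setminus S)}{\Phi(Z)}\prod_{z\in S}e^{-\beta[1-V(z(0))]}\le\operatorname{Tr}\big(\chi\gamma\chi\,e^{\lceil T\rceil\beta\Delta}\big)\le\operatorname{Tr}\chi\gamma\chi .$$
The mean number of runs is $\operatorname{Tr}\chi\gamma\chi-o(N_0)$. Use (6) and $e^x\ge1+x$, and drop the nonnegative terms from legs with $V>M$. This yields
$$\mathbb E{\sum}'K(z;Z\setminus z)\le\beta\,\mathbb E{\sum}'[1-V(z(0))]+o(\beta N_0).\tag{8}$$

Now translate a single skeleton by $x$. In a free bridge, this changes its Gaussian law in total variation by at most $C|x|/\sqrt u$, where $u$ is the time to the nearer end of the chain. By (7), a random translation with density $w_\ell*w_\ell$, for small fixed $\ell$, changes $\mathbb E\sum'f(z,Z')$ by at most
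$$C[\sigma+\ell/\sqrt\sigma+o(1)]\,N_0\sup|f| .$$

Apply this to $f=(D/4\pi\beta)K(z;Z')$ and to $f=(w_r*w_r*n)(z(0))$. Both are $O(D)$ outside a negligible event. After the translation both become $(w_\ell*w_\ell*n)(z(0))+o(D)$, the first by (5). Letting $\ell\to0$ and then $\sigma\to0$, we find that the two sums agree up to $o(DN_0)$. So (8) implies
$$\mathbb E\int_{V\le M-1}(w_r*n)^2\le\mathbb E\int\rho_{TF}\,dn+o(DN_0).$$
Expanding the square gives
$$\mathbb E\int_{V\le M-1}(w_r*n-\rho_{TF})^2\le\int\rho_{TF}^2-\mathbb E\int\rho_{TF}\,dn+o(DN_0).$$
By Lemma 4 the right side is at most $o(DN_0)$. The Schwarz inequality finishes the proof, since $M$ is arbitrary. ∎

Tile the plane by *blocks* of side $\sqrt\beta$, one centered at the origin. For fixed small $\zeta$, a *bulk* block is one centered in $\{V\le1-\zeta\}$. The *center* of a leg is $[z(-\tau)+z(\tau)]/2$, and its *span* is $|z(\tau)-z(-\tau)|$.

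**Lemma 6.** *Outside a negligible event, every bulk block contains the centers of at least $k$ legs of span at most $\sqrt\beta$.*

*Proof.* Lemma 4 gives at least $c_1D$ time-zero points in a square $B$ of fixed size meeting the block. By Lemma 1 with $m=k$, only $o(D)$ of them belong to short loops.

Call one of the others fast if its loop moves farther than $L$ within time $2\sigma$ before or after it. If $c_1D/2$ points are fast, they contain at least $(c_1D/4)^k$ ordered $k$-tuples separated by loop time $5\sigma$, because $kT=o(D)$. By Lemma 1, the expected number of these tuples is at most $(CD|B|e^{-cL^2})^k$. For large $L$ this event is negligible. Hence at least $c\sqrt D$ chains have both ends within $L$ of $B$.

For a free bridge with such ends, count the legs in its middle third that have the required center and span. The count has mean at least $c$. Two legs $j$ steps apart both qualify with probability at most $C\beta/j$, so the second moment is at most $C\ln D$. By the Schwarz inequality and (7), each chain contains a qualifying leg with conditional probability at least $c/\ln D$, given the other chains.

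Let $X$ count the chains that contain one. Summing the last bound over chains gives, for $j\le2k$,
$$\frac{c\sqrt D}{\ln D}\big[P(X=j)-O(e^{-ck})\big]\le(j+1)P(X=j+1).$$
Thus $P(X=j)\le\frac12P(X=j+1)+O(e^{-ck})$. Iterating $k$ times shows that $P(X<k)$ is negligible. ∎

We turn to coherence. A *domino* is the union of two adjacent bulk blocks. The next lemma is the source of the logarithm in the theorem.

**Lemma 7.** *Place at least $ck$ independent uniform points in each domino. Select two of the points, belonging to dominoes in $\{V\le1-3\zeta/2\}$. The unlabeled configurations obtained by deleting one or the other have laws that differ by $o(1)$ in total variation.*

*Proof.* Condition on the blocks $q,q'$ of the two points. Condition also on all other points except $m$ in each domino, where $m$ is even and of order $k$. Given the block counts, the remaining positions are uniform, so it suffices to compare counts.

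Regard blocks as vertices and dominoes as oriented edges $e$, with divergence $\partial$. We must compare $\partial J$ with $\partial J+1_q-1_{q'}$, where the $J_e$ are independent centered binomial variables. Their law is the restriction to integers of
$$P_m(x)=\int_{-\pi}^\pi\cos^m\frac\vartheta2\;e^{-i\vartheta x}\frac{d\vartheta}{2\pi}=\frac{2^{-m}m!}{\Gamma(\frac m2+1+x)\Gamma(\frac m2+1-x)} .$$
Insert into the integral a smooth even cutoff that equals 1 for $|\vartheta|\le\pi/4$ and vanishes for $|\vartheta|\ge\pi/2$. Two integrations by parts show that the result $Q$ satisfies $|Q-P_m|\le Ce^{-cm}/(1+x^2)$.

For a real flow $s$, consider the signed measure $Q_s(J)=\prod_eQ(J_e-s_e)$. Its image under $\partial$ depends only on $\partial s$. To see this, take the Fourier transform of the image. It equals $\prod_e\hat Q(\vartheta_e)e^{i\vartheta_es_e}$, where the $\vartheta_e$ are differences of vertex angles reduced to $(-\pi,\pi]$. It vanishes unless every $|\vartheta_e|<\pi/2$. The circulation around each plaquette, a multiple of $2\pi$, is then zero. The bulk is simply connected, so $\vartheta$ is a gradient and $\sum_e\vartheta_es_e$ depends only on $\partial s$.

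A unit flow along one lattice path from $q$ to $q'$ produces the required translation of $\partial J$. We may replace it by any real flow with the same divergence. Average the lattice paths that follow straight segments $q\to x\to q'$, with $x$ uniform in $\{V\le1-3\zeta/2\}$. An edge $j$ steps from $\{q,q'\}$ is used with probability at most $C/(1+j)$. The averaged flow has $|s_e|\le2$ and $\sum_es_e^2\le C\ln R$.

The Gamma-function formula gives $|(\ln P_m)'(x)|\le C|x|/m$ for $|x|\le m/3$. With the reflection formula, it also gives $\sum_{|j|>m/4}|P_m(j-s_e)|\le e^{-cm}$. Hence $Q(\cdot-s_e)$ is within $e^{-cm}$ of a probability law whose squared Hellinger distance from the binomial is at most $Cs_e^2/m+e^{-cm}$. Squared Hellinger distances are subadditive for products. So $Q_s$ and $Q_0$ both lie within $C(\ln R/m)^{1/2}+R^Ce^{-cm}=o(1)$ of the law of $J$. ∎

We now extract such independent points from the interacting gas. Condition on the labeled endpoints $\mathcal E$ of all legs. The time-zero positions $y_i$ have density proportional to $\Phi(y)\prod_ip_i(y_i)$. Here $p_i$ is a Gaussian probability density with variance $(1+o(1))\tau$ per coordinate and mean within $o(\sqrt\beta)$ of the center of leg $i$.

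Call a leg *active* if its center is in a bulk block and its span is at most $M\sqrt\beta$. Distribute the active legs of each block evenly among the dominoes containing it. By Lemma 6, each domino receives at least $\lfloor k/4\rfloor$. Let $u_i$ be the uniform density on the assigned domino, with $u_i=0$ for inactive legs. A fixed $\delta>0$ ensures $\theta_i(y)=\delta u_i(y)/p_i(y)\le1/4$.

Writing $\nu=(\nu-\theta\delta_\varnothing)+\theta\delta_\varnothing$ for every leg gives the exact identity
$$\Phi(y)\prod_ip_i(y_i)=\sum_F\ \prod_{i\in F}\delta u_i(y_i)\ \prod_{i\notin F}p_i(y_i)\ \Phi_\theta(y_{F^c}).\tag{9}$$
The legs in $F$ are called *free*. In each term their positions are independent and uniform. Terms can be negative for crowded configurations, which we remove as follows.

Suppose all active $y_i$ are drawn independently from $u_i$. The resulting skeletons still have load $O(\sqrt D)$. Indeed, at time $t\in[0,\tau]$ such a skeleton can reach a square of side $r$ only if its final vertex is within $Cr'$ of it, where $r'=\max\{r,(1-t/\tau)\sqrt\beta\}$. It then does so with probability at most $(r/r')^2$. Lemma 1 for the final vertices gives (4) with $\rho=CD$. Negative times are treated in the same way.

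Choose $\Lambda$ so that this load is at most $\Lambda\sqrt D$ and the true configuration is $\Lambda$-good. For $\mathcal E$ outside an event of probability $o(1)$, both hold with conditional probability $1-o(1)$. Fix such an $\mathcal E$ for which Lemma 6 also holds.

Let $\tilde P$ be the law of $(F,y)$ proportional to the terms of (9), restricted to $2\Lambda$-good $y_{F^c}$. It is positive by Lemma 3. Given $(F,y_{F^c})$, the free points remain exactly independent and uniform. So the whole family is $3\Lambda$-good with $\tilde P$-probability $1-o(1)$.

On $3\Lambda$-good families every term of (9) is nonnegative, so the retained terms sum to at most the left side. On $\Lambda$-good families no term is removed. It follows that the law of $y$ under $\tilde P$ is within $o(1)$ of its true conditional law.

Fix an active leg $i$, and condition on the positions and free status of all the others. The weight for $i$ to be free at $x$ is $\delta u_i(x)$. By (6), the weight for it to be nonfree there is $p_i(x)[1-\theta_i(x)+O(\beta)]$, or zero if goodness fails. Thus $i$ is always free with conditional probability at least $\delta/2$. Outside a negligible event, every domino therefore has $ck$ free legs.

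If the other legs are $\Lambda$-good, goodness fails only on a set of $p_i$-measure $o(1)$. So, with probability $1-o(1)$,
$$\tilde P(i\in F\mid\text{others})=\delta+o(1),\qquad\|\text{Law}(y_i\mid\text{others})-p_i\|_1=o(1).\tag{10}$$

Call an active leg *inner* if its center lies in $\{V\le1-2\zeta\}$. There are $O(N_0)$ inner legs. Put $\rho_{\mathcal E}=\sum_{\text{inner}}p_i$, and let $Y_i$ be the unlabeled time-zero configuration without $y_i$. Let $\Pi_F$ be the law, given $(F,y_{F^c})$, of the configuration with one free point of a fixed central domino deleted. Define it arbitrarily if there is no such point, and put $\Pi_{\mathcal E}=\tilde{\mathbb E}\,\Pi_F$.

For inner $i$, (10) and Lemma 7 give, in total variation,
$$\text{Law}(y_i,Y_i\mid\mathcal E)=p_i\otimes\tilde{\mathbb E}\big[\delta^{-1}1_{i\in F}\,\Pi_F\big]+o(1).$$
Equation (10) and the bound $p_i\le CT$ also give
$$\tilde{\mathbb E}\Big[\sum_{\text{inner}}p_i(x)\big(\delta^{-1}1_{i\in F}-1\big)\Big]^2\le o(1)\rho_{\mathcal E}(x)^2+CT\rho_{\mathcal E}(x).$$
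The integral of the square root of the right side is $o(N_0)+O(\sqrt{TD}\,R^2)=o(N_0)$. Therefore
$$\sum_{\text{inner}}\text{Law}(y_i,Y_i\mid\mathcal E)=\rho_{\mathcal E}\otimes\Pi_{\mathcal E}+o(N_0).\tag{11}$$
The exceptional values of $\mathcal E$ contribute $o(N_0)$ on average.

Convolution with $w_r$, where $r=\eta\sqrt\beta$, changes $\rho_{\mathcal E}$ by $O(\eta N_0)$ in $L^1$. By (10), $\rho_{\mathcal E}$ is within $o(N_0)$ of the conditional mean density of the inner legs. By Lemma 1, the span restriction excludes on average at most $Ce^{-cM^2}N_0$ bulk legs. Lemma 5, followed by $\eta\to0$, now yields
$$\mathbb E\|\rho_{\mathcal E}-\rho_{TF}\|_1\le C(\zeta+e^{-cM^2})N_0+o(N_0),\tag{12}$$
with $C$ independent of $\zeta$ and $M$.

Let $\mathcal C(x;Y,U)$ be the density for finding a particle at $x$ and the others at $Y$ at time zero, together with the configuration $U$ at time $\tau$. In each number sector it is proportional to $[e^{-\tau H}(xY,U)]^2$. The kernel is nonnegative, so the semigroup law gives the overlap identity used in [11]:
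$$\gamma(x,x')=\int\sqrt{\mathcal C(x;Y,U)\,\mathcal C(x';Y,U)}\;dY\,dU .$$

The endpoints $\mathcal E$ determine $U$. Averaging $\Pi_{\mathcal E}$ therefore defines a probability law $\Pi$ for $(Y,U)$. By (11) and (12), $\mathcal C$ dominates $\rho_{TF}\otimes\Pi$ up to a measure whose mass is bounded as in (12). The Schwarz inequality gives
$$\langle\phi,\gamma\phi\rangle^{1/2}\ge\int\phi\sqrt{\mathcal C\,\Pi}\ge N_0^{-1/2}\int\min\{\mathcal C,\rho_{TF}\otimes\Pi\}.$$
Letting $D\to\infty$, and then $\zeta\to0$ and $M\to\infty$, we obtain $\langle\phi,\gamma\phi\rangle\ge(1-o(1))N_0$.

Lemma 5 gives $\operatorname{Tr}\chi\gamma\chi=(1+o(1))N_0$ for every fixed $M$. Hence $\chi\gamma\chi/N_0-|\phi\rangle\langle\phi|\to0$ in trace norm. In particular $\chi\sqrt{\gamma(x,x)/N_0}-\phi\to0$ in $L^2$. Since $0\le g_1\le1$, this proves the statement about $g_1$. By (2), the norm of $\gamma$ on $\{V>M\}$ is at most $CT+Ce^{-cM}N_0$. Positivity of $\gamma$ controls the off-diagonal blocks, and the norm statement in (i) follows.

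It remains to count the thermal cloud. By Lemmas 1 and 5, long loops contain $(1+o(1))N_0$ particles on average. Loops of $j$ legs contain on average at most
$$e^{j\beta}\operatorname{Tr}e^{-j\beta(-\Delta+V)}\le e^{j\beta}\,T^2R^2/4j^2 .$$
For fixed $j$ this bound is asymptotically attained. By Lemma 1 with $m=1$ and by (5), interaction with the other loops lowers the weight by a mean fraction $O(jD\cdot\beta/D)+o(1)=o(1)$. The loop's own legs stay more than $b$ apart with probability tending to one, since $b\ll\sqrt\beta$.

Dominated convergence shows that short loops contain $(1+o(1))N_T$ particles. This completes the proof of (i). The count of short loops uses no upper bound on $R$.

The same count holds after adding 1 to the potential, that is, at zero chemical potential. A fixed ratio $T/T_c>1$ therefore requires $\mu<0$. Dropping all factors $h$ then bounds $\gamma$ by the ideal-gas kernel, whose norm is at most $k_BT/\hbar\Omega=o(N)$. So there is no condensate above $T_c$.

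Part (ii) follows by the complex rotation method of McBryan and Spencer [16] and Koma and Tasaki [17]. Take unit squares $q,q'$ at distance $r\ge10$, with annihilation operators $\hat a_q,\hat a_{q'}$ for their indicator functions. Let $O$ be $\hat a_{q'}^\dagger\hat a_q$, restricted to states with at most $MD$ particles in $q\cup q'$. Then $\|O\|\le MD$. By Lemma 1 with $m=2$, the restriction changes the expectation by at most $CD/M$.

Let $f(x)$ be $s$ times the logarithm of the distance from $x$ to the center of $q$, with that distance clipped to $[1,r-1]$ and $0<s\le1$. Conjugation by $\exp[-\sum_if(x_i)]$ multiplies $O$ by $(r-1)^{-s}$. It turns $H$ into an operator $H_f$ with Hermitian part $H-W$, where $W=\sum_i|\nabla f(x_i)|^2$. The trace-norm inequality $\|e^{-\beta H_f}\|_1\le\operatorname{Tr}e^{-\beta(H-W)}$ (see [17]), convexity, and Lemma 1 for $H-W$ give
$$|\langle O\rangle|\le MD\,(r-1)^{-s}\exp(C\beta Ds^2\ln r).$$

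Choose $s=c/\sqrt D$. If $\ln R/\sqrt D\to\infty$, then $\int_{q\times q'}\gamma=o(D)$ uniformly for $r\ge\sqrt R$, since $M$ is arbitrary. Together with (2), this shows that the kernel $(\gamma-G)_+$ has Hilbert–Schmidt norm $o(DR^2)$. Hence $\|\gamma\|\le CT+o(DR^2)$. Since $\langle N\rangle\ge(1-o(1))N_T\ge cDR^2$, part (ii) follows. ∎

The ratio of $T$ to the degeneracy temperature at the trap center is $T/D$, which is of order $\sqrt g$. The theorem thus establishes the criterion of Ref. [6] in this regime, up to the factor $\ln D$ between (i) and (ii). That window remains open. The result is asymptotic in the dilution and omits spin degeneracy, disorder, and recombination. It gives no numerical prediction for the device of Ref. [3].

In conclusion, a dilute trapped gas of interacting indirect excitons in the range (1) condenses at the ideal-gas temperature $T_c$. Below $T_c$, a fraction $1-(T/T_c)^2$ of the excitons occupies the Thomas–Fermi orbital, and coherence extends over the whole Thomas–Fermi cloud.

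[1] V. Bagnato and D. Kleppner, Phys. Rev. A **44**, 7439 (1991).

[2] O. Penrose and L. Onsager, Phys. Rev. **104**, 576 (1956).

[3] A.A. High, J.R. Leonard, M. Remeika, L.V. Butov, M. Hanson, and A.C. Gossard, arXiv:1110.1337.

[4] R. Anankine *et al.*, arXiv:1606.04755.

[5] S.V. Lobanov, N.A. Gippius, and L.V. Butov, arXiv:1609.00357.

[6] D.S. Petrov, M. Holzmann, and G.V. Shlyapnikov, Phys. Rev. Lett. **84**, 2551 (2000).

[7] E.H. Lieb, R. Seiringer, and J. Yngvason, Commun. Math. Phys. **224**, 17 (2001).

[8] E.H. Lieb and R. Seiringer, Phys. Rev. Lett. **88**, 170409 (2002).

[9] C. Caraci, S. Cenatiempo, and B. Schlein, arXiv:2011.05962.

[10] A. Deuchert, R. Seiringer, and J. Yngvason, Commun. Math. Phys. **368**, 723 (2019).

[11] OpenAI, *Bose–Einstein condensation at positive temperature in the dilute hard-sphere gas*, preprint, github.com/openai/math (October 2026).

[12] Y. Peres and A. Sly, *Rigidity and tolerance for perturbed lattices*, arXiv:1409.4490.

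[13] J. Ginibre, J. Math. Phys. **6**, 238 (1965).

[14] F. Spitzer, Z. Wahrscheinlichkeitstheorie **3**, 110 (1964).

[15] D. Ruelle, *Statistical Mechanics: Rigorous Results* (Benjamin, 1969).

[16] O.A. McBryan and T. Spencer, Commun. Math. Phys. **53**, 299 (1977).

[17] T. Koma and H. Tasaki, Phys. Rev. Lett. **68**, 3248 (1992).
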